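\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\O}{\mathcal{O}}

\title{Kadanoff Sand Piles, a shortcut for the snowball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Kadanoff Sand Pile Model, a stack of $N$ grains collapses, $p$ grains at a time, until it reaches a fixed point. Perrot and R\'emila proved that beyond a column of index $\O(\log N)$, the height differences of this fixed point repeat the wave $p,\dots,2,1$, with at most one extra $0$. Their proof combines the spectral analysis of a perturbed linear system with an induction over successive avalanches.

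We give a short and self-contained proof which needs neither. One inequality between the largest and the smallest of $p$ integers replaces the linear algebra, and a look at the last firing of a single column replaces the avalanches. The bound also becomes explicit: the pattern holds from a column of index at most $p^2\ln N+3p$.

\begin{center}\textbf{Keywords}\end{center}
Sand pile model, chip firing game, fixed point, forbidden subconfiguration.
\end{abstract}

\section{Introduction}\label{s:introduction}

\subsection{Framework}

Sand pile models, which go back to Bak, Tang and Wiesenfeld \cite{BTW88}, are a standard setting in which to ask how a local rule produces a global shape. In the simplest one-dimensional model, grains leave a column one by one, and the fixed point reached from a single stack is a staircase with at most one repeated step \cite{GK93}. In the model of Kadanoff \emph{et al.}\ \cite{KNWZ89}, $p$ grains leave at once. The first columns of the fixed point then look erratic, but they soon give way to regular waves.

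Perrot and R\'emila established this for $p=2$ in \cite{PR11}. They proved the general statement, their \emph{Snowball Conjecture}, in \cite{PR13}. Later versions of this work are \cite{PR14,PR17}, and extensions to decreasing sand pile rules appear in \cite{PR15,PR20}. We know of no proof outside this series of papers. The argument of \cite{PR13} has three stages.
\begin{enumerate}
  \item The differences between the numbers of firings of neighboring columns obey an \emph{averaging system}, which reaches a constant vector in $\O(\log N)$ steps. Eigenvalue estimates, based on the Enestr\"om--Kakeya theorem, and a bound on the accumulated rounding errors bring the system close to a constant vector. A separate discrete argument finishes the convergence.
  \item From a constant vector, the system produces only waves and zeros.
  \item At most one zero lies between the waves. For this, the lengths of plateaus are bounded, the avalanche caused by an additional grain is shown to skip no column beyond a logarithmic index, and the zero is followed by induction on $N$.
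\end{enumerate}

We keep the averaging system and the short second stage, and we replace the two long arguments. Subsection \ref{ss:definition} defines the model, and subsection \ref{ss:objective} states the result and the origin of each idea. The whole proof is in section \ref{s:proof}, and section \ref{s:conclusion} discusses it.

\subsection{Definition of the model}\label{ss:definition}

Fix an integer $p\geq1$. Columns are numbered $0,1,2,\dots$ from left to right, and column $i$ holds $h_i$ grains. At the start, $h_0=N$ and the other columns are empty. When $h_i-h_{i+1}>p$, column $i$ may be \emph{fired}: it sends one grain to each of the columns $i+1,\dots,i+p$. We describe a pile by its \emph{height differences} $b_i=h_i-h_{i+1}$, for which the rule reads as follows.

\begin{definition}
The model KSPM($p$) is given by:
\begin{itemize}
  \item \emph{configurations}: sequences $(b_i)_{i\geq0}$ of non-negative integers with finitely many non-zero terms;
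  \item \emph{transitions}: if $b_i>p$, firing column $i$ subtracts $p+1$ from $b_i$, adds $1$ to $b_{i+p}$ and, if $i>0$, adds $p$ to $b_{i-1}$.
\end{itemize}
\end{definition}

A configuration is a \emph{fixed point} when $b_i\leq p$ for all $i$. We write $0^\omega$ for an infinite run of zeros. From $(N,0^\omega)$, finitely many firings lead to a fixed point, which does not depend on the order of the firings \cite{GMP02} and is denoted by $\pi(N)$. This fact serves only to define $\pi(N)$, and we use no other outside result.

\subsection{Objectives of the paper}\label{ss:objective}

The \emph{wave} is the word $W=p\cdot(p-1)\cdot\ldots\cdot1$, of length $p$. The expression $W^*$ stands for any finite number of consecutive waves, possibly none, and $[0]$ for at most one symbol $0$. We write $b_{[n,\infty[}$ for $(b_n,b_{n+1},\dots)$.

\begin{theorem}\label{theorem:main}
For all $p\geq1$ and $N\geq1$, there is an index $n\leq p^2\ln N+3p$ such that
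$$\pi(N)_{[n,\infty[}\in W^*\,[0]\,W^*\,0^\omega .$$
\end{theorem}

This is Theorem 2 of \cite{PR13}, with an explicit bound in place of $\O(\log N)$. It contains Theorem 1 of that paper, which allows up to $p+1$ zeros before each wave.

Relation \eqref{eq:average} and Lemma \ref{lemma:wave} below are due to Perrot and R\'emila \cite{PR13}, and we prove them again for completeness. They also observed that the extreme values of the averaging system are monotone, and deduced that the gap between them loses at least one unit every $p$ steps. Lemma \ref{lemma:shrink} shows that it loses a fixed \emph{fraction}, in the manner of the classical convergence proof for regular Markov chains \cite{KS60}. Lemma \ref{lemma:last} exhibits a forbidden subconfiguration in the spirit of Dhar \cite{Dha90} (see \cite{Spe93} for asymmetric rules). Its proof selects the column that stops firing first, a standard device in chip firing games \cite{Tar88}. Our contribution is to show that these two elementary tools are enough for the theorem.

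\section{The snowball takes a shortcut}\label{s:proof}

We fix $p$, $N$, and any sequence of firings leading from $(N,0^\omega)$ to $\pi(N)$. From now on, $b$ denotes the fixed point $\pi(N)$.

\subsection{Reading the shot vector through a window}\label{ss:window}

The \emph{shot vector} records the number $a_i$ of firings of each column $i$, with $a_i=0$ for $i<0$. Grains only move to the right, so a grain leaves a given column at most once, and $0\leq a_i\leq N/p$. Hence the integers
$$d_i=a_i-a_{i+1}$$
satisfy $|d_i|\leq N/p$. They vanish for large $i$, since there are finitely many firings.

For $i\geq1$, the height difference at $i$ is initially $0$, so the transition rule gives $b_i=a_{i-p}-(p+1)a_i+p\,a_{i+1}=(a_{i-p}-a_i)-p\,d_i$. In other words,
\begin{equation}\label{eq:average}
  p\,d_i=d_{i-p}+\dots+d_{i-1}-b_i,\qquad\text{with } 0\leq b_i\leq p .
\end{equation}
We call $D_i=(d_{i-p},\dots,d_{i-1})$ the \emph{window} at $i$. Let $t\geq1$ be the first index whose window is constant, that is, has all its entries equal. It exists because $d_i=0$ for large $i$.

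\subsection{The window quickly becomes constant \dots}\label{ss:shrink}

\begin{lemma}\label{lemma:shrink}
We have $t\leq p^2\ln N+p+1$.
\end{lemma}

\begin{proof}
If $p=1$ then $t=1$, so let $p\geq2$. Let $m_i$ and $M_i$ be the smallest and the largest entry of $D_i$, and let $r_i=M_i-m_i$. Note that $r_1\leq 2N/p\leq N$.

For $1\leq i<t$, the window $D_i$ is not constant, so its sum is greater than $p\,m_i$ and at most $p\,m_i+(p-1)r_i$. By \eqref{eq:average}, we get $-1<d_i-m_i\leq(1-\frac1p)r_i$. As $d_i-m_i$ is an integer,
\begin{equation}\label{eq:key}
  0\leq d_i-m_i\leq\Big(1-\frac1p\Big)r_i .
\end{equation}
Thus the entry $d_i$ which enters the window lies in $[m_i,M_i]$. It follows that, for $1\leq i\leq t$, the sequence $m_i$ is non-decreasing, while $M_i$ and $r_i$ are non-increasing.

Let $i\geq1$ with $i+p\leq t$. The largest entry of $D_{i+p}$ is some $d_j$ with $i\leq j<i+p$, and \eqref{eq:key} gives
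$$r_{i+p}=d_j-m_{i+p}\leq d_j-m_j\leq\Big(1-\frac1p\Big)r_j\leq\Big(1-\frac1p\Big)r_i .$$
Take $k=\lfloor p\ln N\rfloor+1$. If $1+kp<t$, we obtain $1\leq r_{1+kp}\leq e^{-k/p}N<1$, which is absurd. Hence $t\leq 1+kp\leq p^2\ln N+p+1$.
\end{proof}

\subsection{\dots\ then it makes waves \dots}\label{ss:wave}

\begin{lemma}\label{lemma:wave}
The sequence $b_{[t,\infty[}$ is a concatenation of blocks, each of which is a single $0$ or a wave. For $i\geq t$, the number of these waves that start strictly to the right of $i$ is $d_i$.
\end{lemma}

\begin{proof}
Suppose that $D_i=(c,\dots,c)$. Then \eqref{eq:average} reads $b_i=p(c-d_i)$, which leaves two cases.
\begin{itemize}
  \item $b_i=0$ and $d_i=c$. Then $D_{i+1}=(c,\dots,c)$.
  \item $b_i=p$ and $d_i=c-1$. Let $1\leq j<p$, and assume that $d_i=\dots=d_{i+j-1}=c-1$. The sum of $D_{i+j}$ is $pc-j$, so \eqref{eq:average} gives $j+b_{i+j}=p(c-d_{i+j})$. This multiple of $p$ lies strictly between $0$ and $2p$, hence $b_{i+j}=p-j$ and $d_{i+j}=c-1$. By induction, a wave starts at $i$ and $D_{i+p}=(c-1,\dots,c-1)$.
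\end{itemize}
In both cases we read one block and arrive at another constant window. Starting from $i=t$, this gives the decomposition. Along the way, $d$ drops by one at the first column of each wave and changes nowhere else. Since $d$ is eventually $0$, the second claim follows.
\end{proof}

Appendix \ref{a:example} illustrates Lemmas \ref{lemma:shrink} and \ref{lemma:wave}.

\subsection{\dots\ with little room between them}\label{ss:last}

The next lemma depends only on the transition rule and on the stability of $b$.

\begin{lemma}\label{lemma:last}
Let $u\geq0$ and $v\geq u+p$, and suppose that each of the columns $u,\dots,v$ is fired at least once. If $b_u,\dots,b_{u+p-1}$ are all smaller than $p$, then $b_v>0$.
\end{lemma}

\begin{proof}
Among the columns $u,\dots,v$, let $x$ be the one whose last firing is the earliest. Just after this firing, the height difference at $x$ is non-negative, and it never decreases again. All the other columns of the interval are fired later. So this height difference still gains $p$ from column $x+1$ if $x<v$, and $1$ from column $x-p$ if $x\geq u+p$.

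If $x<u+p$, then $b_x\geq p$, against the hypothesis. If $u+p\leq x<v$, then $b_x\geq p+1$, which is impossible in a fixed point. Therefore $x=v$, and $b_v\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}\label{ss:end}

\begin{proof}
The blocks of Lemma \ref{lemma:wave} have length at most $p$, so one of them starts at an index $n$ with $t+p\leq n\leq t+2p-1$. By Lemma \ref{lemma:shrink}, $n\leq p^2\ln N+3p$. The sequence $b_{[n,\infty[}$ consists of zeros and finitely many waves, so it remains to show that none of its waves has two of its zeros on its left.

Suppose that $b_i=b_v=0$ with $n\leq i<v$, and that a wave starts to the right of $v$. Let $u=i-p+1$, so that $u\geq t$ and $v\geq u+p$. By Lemma \ref{lemma:wave}, every column $x$ with $u\leq x\leq v$ satisfies $a_x\geq d_x\geq1$, and is therefore fired. Moreover, none of $b_u,\dots,b_i$ equals $p$, because such a value starts a wave, and this wave would cover column $i$, where $b_i=0$. Lemma \ref{lemma:last} now gives $b_v>0$, a contradiction.
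\end{proof}

\section{Concluding discussion}\label{s:conclusion}

Two observations account for the brevity of the proof. First, the rounding in \eqref{eq:average} need not be handled as an error that accumulates. It only pushes the new entry downward, and as long as the window is not constant, integrality keeps this entry at or above the current minimum. The contraction therefore has no additive term, and one argument covers both the large and the small scale. Second, the uniqueness of the zero does not require a comparison of $\pi(N)$ with $\pi(N-1)$. Two zeros followed by a wave would create an interval of fired columns none of which could have been the first to stop firing.

The initial stack plays almost no role. Start instead from any non-increasing pile of $N$ grains placed on the columns $0,\dots,\ell-1$. The bound $a_i\leq N/p$ is unchanged and \eqref{eq:average} holds for $i\geq\ell$. Reading the windows from index $\ell$ instead of index $1$, the same proof shows that the fixed point has the form of Theorem \ref{theorem:main} from an index $n\leq p^2\ln N+3p+\ell-1$. Like the original proof, ours does not describe the erratic columns on the left of $n$.

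\appendix

\section{The windows of $\pi(2000)$ for $p=4$}\label{a:example}

This fixed point is computed in \cite{PR13}, and satisfies $\pi(2000)_{[20,\infty[}=W\,0\,W^4\,0^\omega$. Around the first waves, the values are as follows.
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccc|cccc|c|cccc}
i   & 9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24&25&26&27&28\\ \hline
b_i & 3&4&3&4&2&0&1&4&2&2&1&4&3&2&1&0&4&3&2&1\\
d_i & 3&5&7&7&5&6&6&5&5&5&5&4&4&4&4&4&3&3&3&3
\end{array}
$$
The windows $D_{13}=(3,5,7,7)$, $D_{17}=(5,6,6,5)$ and $D_{20}=(5,5,5,5)$ give $r_{13}=4$, $r_{17}=1$ and $r_{20}=0$. Here $t=20$, and from this column on, $d_i$ counts the waves that have yet to start.

\end{document}
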